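\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\CD}{\mathit{cd}}
\newcommand{\CF}{\mathit{cr}}
\newcommand{\EP}{\mathit{ep}}
\newcommand{\Bc}{B_{\mathrm{c}}}
\newcommand{\Br}{B_{\mathrm{r}}}
\newcommand{\Be}{B_{\mathrm{e}}}
\newcommand{\Bm}{B_{\mathrm{m}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sharp Diameter Bounds on the Transience of Linear Max-Plus Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard bounds on the transient of an irreducible linear max-plus system of size~$N$ are the maximum of two terms, one combinatorial and one depending on a gap between cycle means. We sharpen both terms by means of diameters. Let $D\le N-1$ be the least number such that, after normalization, any two nodes are joined by a maximum weight walk with at most~$D$ edges, and let~$g$ be the largest girth of a critical component. For $D\ge2$ we prove that the combinatorial term, known as the weak CSR threshold, is at most
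\[ \min\{D+1+g(D-1),\ D^2+D-1\}, \]
and that this value is attained for every possible pair $(D,g)$. The bound does not involve~$N$. It improves the repetitive bound of Charron-Bost, F\"ugger, and Nowak (2011) and the later bound $N+g(N-2)$ of Merlet, Nowak, and Sergeev (2014). It extends a theorem of Shen from Boolean to max-plus matrices, whereas the Boolean bound $D^2+1$ of Neufeld and Shen turns out to be false for max-plus matrices. In the other term, we replace the factor $N-1$ by the ordinary diameter of the graph and show that the resulting expression is attained as well.
\end{abstract}

\section{Introduction}

A recurrence $x(n+1)=A\otimes x(n)$ over the max-plus semiring models events that have to wait for one another, as they do in production lines, synchronizers, and link reversal algorithms. When the $N\times N$ matrix~$A$ is irreducible, every solution is eventually periodic up to a linear drift~\cite{CDQV}. The time needed to reach this regime from the initial vector~$v$ is the {\em transient}~$n_{A,v}$. It is studied through the weighted graph of~$A$ and its {\em critical\/} cycles, those of maximum mean weight~$\varrho$.

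Hartmann and Arguelles~\cite{HA} gave the first general bound on~$n_{A,v}$. Charron-Bost, F\"ugger, and Nowak~\cite{CBFN11,CBFN12} introduced the repetitive and the explorative method, which give bounds that can be linear in~$N$. Merlet, Nowak, and Sergeev~\cite{MNS14} then reduced the combinatorial term to the classical bounds of Wielandt~\cite{Wie} and of Dulmage and Mendelsohn~\cite{DM} for Boolean matrices. Together, these works give
\begin{equation}\label{eq:old}
n_{A,v}\le\max\left\{\left\lceil\frac{\lVert v\rVert+(N-1)(\Delta-\delta)}{\varrho-\varrho_\nc}\right\rceil,\ \min\big\{N+g(N-2),\,(N-1)^2+1\big\}\right\}.
\end{equation}
Here $\Delta$ and~$\delta$ are the extreme edge weights, $\lVert v\rVert$ is the spread of the entries of~$v$, $\varrho_\nc$ is the best mean of a cycle without critical nodes, and~$g$ is the largest girth of a critical component. Refinements by cyclicity and factor rank are due to Kennedy-Cochran-Patrick et al.~\cite{KMNS}.

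For primitive Boolean matrices more is known: the number of nodes can be replaced by the diameter~$D$. Shen~\cite{ShenDM} bounded the exponent by $D+1+g(D-1)$, and Neufeld~\cite{Neufeld} and Shen~\cite{ShenD} bounded it by $D^2+1$.

In this article we determine what becomes of these bounds in max-plus algebra. The role of the diameter is taken by the {\em hop diameter}~$D$, the number of edges that suffices to join any two nodes by a walk of maximum weight once~$\varrho$ has been subtracted from all weights. The ordinary diameter~$d$ satisfies $d\le D\le N-1$. For $D\ge2$ and finite~$\varrho_\nc$, our main result implies
\begin{equation}\label{eq:new}
n_{A,v}\le\max\left\{N-1-d+\left\lceil\frac{\lVert v\rVert+d\,(\varrho-\delta)}{\varrho-\varrho_\nc}\right\rceil,\ \Phi(D,g)\right\},
\end{equation}
where
\[ \Phi(D,g)=\min\big\{D+1+g(D-1),\ D^2+D-1\big\}. \]
The first term of~\eqref{eq:new} never exceeds the first term of~\eqref{eq:old}, and it is attained for all $N$ and~$d$. The second term is the exact maximum of the weak CSR threshold of~\cite{MNS14} over all matrices with parameters $D$ and~$g$. In particular, the max-plus counterpart of $D^2+1$ is $D^2+D-1$.

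We follow the strategy of~\cite{HA,CBFN11}: reach the critical subgraph, shorten the walk within a residue class by a zero-sum argument, and pump with critical cycles. The difference lies in the second step. Instead of deleting cycles, we replace subwalks of length $D+1$ by optimal ones. The exact constants come from a second extremal choice, that of a walk following a critical cycle for as long as possible.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:critical} proves the first term of~\eqref{eq:new}. Section~\ref{sec:red} contains the walk reductions, from which Section~\ref{sec:bounds} derives the second term. Matching examples are built in Section~\ref{sec:tight}. Section~\ref{sec:matrix} treats matrix transients, and Section~\ref{sec:discussion} compares our bounds with earlier ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Graphs are finite and directed; loops are allowed and multiple edges are not. A {\em walk\/} $W=(u_0,\dots,u_L)$ has {\em length\/} $\ell(W)=L$ and {\em positions\/} $0,\dots,L$. It is a {\em path\/} if no node is repeated, and a {\em cycle\/} if $L\ge1$ and $u_0=u_L$ is the only repetition. Concatenation is written as juxtaposition. We write $W[x,y]$ for the subwalk $(u_x,\dots,u_y)$, and call the positions strictly between $x$ and~$y$ {\em interior\/} to it. Two subwalks are {\em disjoint\/} if their intervals of positions share at most an endpoint.

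Let~$H$ be a strongly connected graph with at least one edge. Its {\em girth\/} is the least length of a cycle, and its {\em cyclicity}~$c(H)$ is the greatest common divisor of the cycle lengths. Walks with the same end nodes have congruent lengths modulo~$c(H)$. At every node there are closed walks of all sufficiently large lengths divisible by~$c(H)$. The least nonnegative integer from which on this holds at all nodes is the {\em exploration penalty}~$\EP(H)$ of~\cite{CBFN11}.

\subsection{Linear max-plus systems}

Let~$A$ be an $N\times N$ matrix over $\IR\cup\{-\infty\}$. Its graph~$G$ has an edge $(i,j)$ of weight $A_{i,j}$ for each finite entry. The weight $w(W)$ of a walk is the sum of its edge weights, and $A^{\otimes n}_{i,j}$ is the maximum weight of a walk of length~$n$ from $i$ to~$j$. We always assume that~$A$ is {\em irreducible}, that is, $G$ is strongly connected and has an edge. We write $c=c(G)$, and $\Delta$ and~$\delta$ for the largest and the smallest edge weight. The {\em diameter}~$d$ is the largest distance in~$G$, weights being ignored.

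Let~$\varrho$ be the maximum mean weight of a cycle. The cycles attaining it, and their nodes and edges, are {\em critical}. The strongly connected components of the subgraph they form are the {\em critical components}, and~$g$ is the largest of their girths. Every nonempty closed walk in a critical component has mean weight~$\varrho$; see~\cite[Section~2.3]{CBFN11}. A walk is {\em non-critical\/} if it has no critical node. Let~$\varrho_\nc$ be the maximum mean weight of a non-critical cycle ($-\infty$ if there is none), and let $\CD_\nc$ be the maximum length of a non-critical path ($-1$ if there is none). We abbreviate
\[ \eta=\varrho-\delta,\qquad \varepsilon=\varrho-\varrho_\nc. \]
If~$\varrho_\nc$ is finite, then $0<\varepsilon\le\eta$.

For $v\in\IR^N$, let $\lVert v\rVert=\max_i v_i-\min_i v_i$ and $x(n)=A^{\otimes n}\otimes v$, so that $x_i(n)=\max_j(A^{\otimes n}_{i,j}+v_j)$. Put $p=N!$. The {\em transient\/} $n_{A,v}$ is the least $T\ge0$ such that $x(n+p)=x(n)+p\varrho$ for all $n\ge T$. The transient~$n_A$ is defined in the same way for the sequence $A^{\otimes n}$. Any other eventual period gives the same values~\cite[Section~2.5]{CBFN11}.

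Subtracting~$\varrho$ from all edge weights preserves the transients, the critical subgraph, $\eta$, and~$\varepsilon$. {\em We assume from now on that $\varrho=0$.} Closed walks then have weight at most~$0$, and those inside a critical component have weight~$0$. For a general matrix, the notions below refer to its normalized version.

\subsection{The hop diameter}

Deleting a cycle from a walk does not decrease its weight. Hence there is a walk of maximum weight among all walks from $i$ to~$j$. A shortest such walk is a path; we call it a {\em geodesic\/} and denote its length by $h(i,j)$. Note that $h(i,j)=0$ if and only if $i=j$. The {\em hop diameter\/} is
\[ D=\max_{i,j}h(i,j). \]
Thus $d\le D\le N-1$. The number~$D$ is the index at which the partial sums of the Kleene star $I\oplus A\oplus A^{\otimes2}\oplus\cdots$ stabilize, so it is computable in polynomial time.

\begin{lem}\label{lem:girth}
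We have $g\le D+1$.
\end{lem}
\begin{proof}
Let $(i,j)$ be a critical edge. The rest of a critical cycle through it leads from $j$ to~$i$ with weight $-A_{i,j}$. So the edge and a geodesic from $j$ to~$i$ form a critical cycle, of length at most $D+1$.
\end{proof}

\subsection{The weak CSR threshold}

Let $Y(n)_{i,j}$ be the supremum of the weights of the walks from $i$ to~$j$ that contain a critical node and whose length is congruent to~$n$ modulo~$p$. Let $T_1(A)$ be the least $T\ge0$ such that $A^{\otimes n}\ge Y(n)$ entrywise for all $n\ge T$. This is the {\em weak CSR threshold\/} of~\cite{MNS14} for the Nachtigall scheme; see \cite[Section~2.2]{MNS17} and \cite[Section~2.3]{KMNS}. Our proofs use only the definition just given. The next lemma is the usual splitting of the transient into two terms.

\begin{lem}\label{lem:split}
Suppose that $w(W)+v_j\le(Y(n)\otimes v)_i$ for all $i,j$, all $n\ge B$, and all non-critical walks~$W$ of length~$n$ from $i$ to~$j$. Then $n_{A,v}\le\max\{B,T_1(A)\}$.
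\end{lem}
\begin{proof}
Walks with a critical node satisfy the same inequality by the definition of~$Y$. So $x(n)\le Y(n)\otimes v$ for $n\ge B$. The reverse inequality holds for $n\ge T_1(A)$, and $Y(n+p)=Y(n)$.
\end{proof}

\section{Reaching the Critical Subgraph}\label{sec:critical}

In this section we refine the critical bound of~\cite{CBFN11}. Define
\[
\Bc=\begin{cases}
\min\{\CD_\nc,\ N-1-d\}+\left\lceil\dfrac{\lVert v\rVert+d\eta}{\varepsilon}\right\rceil&\text{if $\varrho_\nc$ is finite},\\[2mm]
\CD_\nc+1&\text{otherwise}.
\end{cases}
\]

\begin{thm}\label{thm:critical}
For every irreducible~$A$ and every $v\in\IR^N$, we have $n_{A,v}\le\max\{\Bc,T_1(A)\}$.
\end{thm}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:split}. Let~$W$ be a non-critical walk from $i$ to~$j$ of length $n\ge\Bc$. If $\varrho_\nc=-\infty$, no such walk exists, so let~$\varrho_\nc$ be finite.

Let $q_0\ge1$ be the distance from~$j$ to a nearest critical node, and let~$C$ be a critical cycle through that node. Rotate~$C$ so that it starts at the end~$k$ of a prefix of minimum weight. Since $w(C)=0$, all prefixes of all powers of~$C$ now have nonnegative weight. Let~$Q$ be a shortest walk from $j$ to~$k$. Its length~$q$ is at most~$d$ and at most $q_0+\ell(C)-1$. Split $Q=Q_1Q_2$ at its first critical node. Then $\ell(Q_1)\ge q_0$, and so $\ell(Q_2)\le\ell(C)-1$.

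Delete cycles from $WQ_1$ until a path~$P$ remains. Only the last node of $WQ_1$ is critical. Hence the deleted cycles are non-critical, and $\ell(P)\le\min\{\CD_\nc+1,\,N-\ell(C)\}$. It follows that
\[ \ell(P)-\ell(Q_1)\le\min\{\CD_\nc,\,N-1-q\}\le\min\{\CD_\nc,\,N-1-d\}+d-q. \]
The deleted cycles have total length $n+\ell(Q_1)-\ell(P)$ and mean weight at most $-\varepsilon$. Using $n\ge\Bc$ and $\varepsilon\le\eta$, we obtain
\begin{align*}
w(PQ_2)&\ge w(W)-q\eta+\varepsilon\big(n+\ell(Q_1)-\ell(P)\big)\\
&\ge w(W)+\lVert v\rVert+(d-q)(\eta-\varepsilon)\ \ge\ w(W)+\lVert v\rVert.
\end{align*}
Continue $PQ_2$ along~$C$ until its length is congruent to~$n$ modulo~$p$, and let~$j'$ be the node reached. The added part has nonnegative weight, so $Y(n)_{i,j'}+v_{j'}\ge w(W)+\lVert v\rVert+v_{j'}\ge w(W)+v_j$.
\end{proof}

\section{Shortening Walks along Geodesics}\label{sec:red}

Throughout this section, $b=D+1$. A {\em block\/} is a subwalk of length~$b$. To {\em straighten\/} a subwalk $W[x,y]$ is to replace it by a geodesic with the same end nodes. This does not decrease the weight, and it decreases the length by the {\em gain\/} $y-x-h(u_x,u_y)$. Every gain is a multiple of~$c$, and a subwalk of length at least~$b$ has positive gain.

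\subsection{A number-theoretic lemma}

Both parts of the following lemma are classical. Part~(a) also drives the reductions in~\cite{HA,CBFN11}.

\begin{lem}\label{lem:zero}
Let~$m$ be a positive integer.
\begin{enumerate}
\item[(a)] Every family of~$m$ integers has a nonempty subfamily whose sum is divisible by~$m$.
\item[(b)] If a family of $m-1$ integers has no such subfamily, then its members are congruent to each other modulo~$m$ and coprime to~$m$.
\end{enumerate}
\end{lem}
\begin{proof}
For~(a), two of the $m+1$ partial sums, the empty one included, are congruent. For~(b), suppose that $x_1\not\equiv x_2$. Then the~$m$ sums $x_2,\ x_1,\ x_1+x_2,\ \dots,\ x_1+\dots+x_{m-1}$ are nonzero and pairwise distinct modulo~$m$, which is impossible. If the common residue shared a factor $f>1$ with~$m$, then $m/f$ members would sum to a multiple of~$m$.
\end{proof}

\subsection{A reduction that keeps a node}

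\begin{lem}\label{lem:first}
Let $t=mc$ with $m\ge1$, and let~$W_0$ be a walk containing the node~$k$. There is a walk with the same end nodes that contains~$k$, has weight at least $w(W_0)$, and has a length $L\equiv\ell(W_0)\pmod t$ with $L\le(m+1)b-2$.
\end{lem}
\begin{proof}
Take a shortest walk with all the required properties except the last inequality, and let~$k$ occur at position~$a$. Suppose there were~$m$ disjoint blocks, none having~$a$ in its interior. By Lemma~\ref{lem:zero}(a), applied to their gains divided by~$c$, some of them would have a total gain that is a positive multiple of~$t$. Straightening these would give a shorter walk with the same properties. Hence
\begin{equation}\label{eq:floor}
\left\lfloor\frac ab\right\rfloor+\left\lfloor\frac{L-a}{b}\right\rfloor\le m-1,
\end{equation}
and $L\le(m-1)b+2(b-1)$.
\end{proof}

\subsection{A reduction that keeps a critical cycle}\label{sec:second}

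Fix a critical cycle~$C$ of length $t\le b$, put $m=t/c$, and fix a walk~$W_0$ containing a node of~$C$. A {\em visit\/} of a walk is a position whose node lies on~$C$. Call a walk {\em admissible\/} if it has the end nodes of~$W_0$, has a visit, has weight at least $w(W_0)$, and has length congruent to $\ell(W_0)$ modulo~$t$. Let~$L$ be the least length of an admissible walk, and call the admissible walks of length~$L$ {\em extremal}. The argument above shows that~\eqref{eq:floor} holds for every visit~$a$ of an extremal walk.

A {\em run\/} is a subwalk, possibly of length~$0$, all of whose nodes and edges belong to~$C$. Let~$z$ be the maximum length of a run, taken over all extremal walks. Then $z\le t-1$, since a full copy of~$C$ could be deleted. A {\em longest run\/} is a run of length~$z$ in an extremal walk.

\begin{lem}\label{lem:run}
Suppose that $L\ge mb-1$. Let $W[a,a+z]$ be a longest run, and put $a'=a\bmod b$ and $a''=(L-a)\bmod b$. Then $L=(m-1)b+a'+a''$, and we have $a'\le b-t$ or $z>a''$.
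\end{lem}
\begin{proof}
Strict inequality in~\eqref{eq:floor} would give $L\le mb-2$. This proves the first claim.

Suppose that $a'>b-t$ and $z\le a''$. Cut $W[0,a-a']$ and $W[a+a'',L]$ into $m-1$ blocks altogether, and insert a copy of~$C$ at position~$a$. The subwalk $W[a-a',a]$ and the first $b-a'<t$ edges of this copy form one more block. By Lemma~\ref{lem:zero}(a), we can straighten some of these~$m$ blocks so that the length drops by a positive multiple of~$t$. The rest of the copy and the run $W[a,a+z]$ are untouched, and together they form a run of length greater than~$z$. The new walk is admissible and has length at most~$L$, so it is extremal. This contradicts the choice of~$z$.
\end{proof}

\begin{lem}\label{lem:second}
We have $L\le(m+1)b-t-1$.
\end{lem}
\begin{proof}
As $t\le b$, the claim holds if $L\le mb-1$. Otherwise apply Lemma~\ref{lem:run}. If $z>a''$, then $a+a''$ is a visit and $L-a-a''$ is divisible by~$b$, so~\eqref{eq:floor} at this visit gives $L\le mb-1$ after all. Hence $a'\le b-t$, and $L\le(m-1)b+(b-t)+(b-1)$.
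\end{proof}

\subsection{The case of a critical cycle of length $D+1$}

We keep the notation of Section~\ref{sec:second}. For $t=b$, Lemma~\ref{lem:second} gives $L\le b^2-1$. The exact bound is smaller by one.

\begin{lem}\label{lem:third}
If $t=b\ge3$, then $L\le b^2-2$.
\end{lem}
\begin{proof}
Suppose not. Lemma~\ref{lem:second} gives $L\le mb-1$, so $m=b$ and $L=b^2-1$. Divide the positions into~$b$ {\em groups}, group~$r$ being $\{rb,\dots,rb+b-1\}$ for $0\le r\le b-1$. Reversing all edges of~$G$ preserves our hypotheses and exchanges groups $r$ and $b-1-r$. We refer to this as symmetry.

A {\em frame\/} of an extremal walk~$W$ is a family of $b-1$ disjoint subwalks, each of length at least~$b$, such that some visit is interior to none of them. By the minimality of~$L$, no nonempty subfamily has total gain divisible by~$b$. By Lemma~\ref{lem:zero}(b), the gains in a frame are congruent modulo~$b$ and coprime to~$b$. In particular, all blocks in a frame have the same gain $s\in\{1,\dots,b-1\}$. Moreover,
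\begin{equation}\label{eq:closed}
\text{in a frame with a block of gain~$s$, every member of length $b+s$ is closed.}
\end{equation}
Indeed, the geodesic between the end nodes of that member has a length that is divisible by~$b$ and less than~$b$. If group~$r$ contains a visit, then cutting $W[0,rb]$ and $W[rb+b-1,L]$ into blocks gives a frame, the {\em standard frame\/} of the group.

\medskip
{\em Step 1: the positions of every longest run form a group.}
Let $Z=W[a,a+z]$ be a longest run, and suppose that $a=rb+a'$ with $1\le a'\le b-1$. Lemma~\ref{lem:run} gives $z>b-1-a'$. So~$Z$ reaches group $r+1$, and $r\le b-2$.

The edge $e=W[a-1,a]$ is not an edge of~$C$. Follow~$e$ by a copy of~$C$, and straighten the first~$b$ edges of this walk. We obtain a walk~$E$ that has the end nodes of~$e$, has weight at least $w(e)$, and ends with an edge of~$C$. Its length is $1+f$ with $f\le b-1$. Also $f\ge1$, because $u_{a-1}$ is not the predecessor of~$u_a$ on~$C$.

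Let~$s$ be the gain of the blocks in the standard frame of group~$r$, and choose $\mu\in\{1,\dots,b-1\}$ with $\mu s\equiv f\pmod b$. Replace~$e$ by~$E$ and straighten any~$\mu$ blocks of this frame. The result is admissible and has length $L+f-\mu s<L+b$. So it is extremal, and $f=\mu s$. Only one block of the frame overlaps~$Z$ in an edge. If $\mu\le b-2$, we can spare that block and get a run of length $z+1$, which is impossible. Thus $\mu=f=b-1$ and $s=1$.

If $a'\le b-2$, extend the block starting at $rb+b-1$ backwards by one edge. If $a'=b-1$ and $r\ge1$, extend the block ending at~$rb$ forwards by one edge. In both cases we get a frame disjoint from~$e$. By~\eqref{eq:closed}, the extended member is closed and has gain $b+1$. Replacing~$e$ by~$E$ and straightening the whole frame gives an admissible walk of length $L-b$, a contradiction. The only remaining case is $a=b-1$, in which $b\le a+z\le2b-2$.

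So a longest run either starts at a multiple of~$b$, or starts at $b-1$ and ends between $b$ and $2b-2$. By symmetry, its last position is congruent to $-1$ modulo~$b$ or equal to $L-b+1\ge2b$. This excludes the second alternative. Hence the run starts at the first position of a group and, by symmetry, ends at the last position of a group. Since $z\le b-1$, Step~1 follows.

\medskip
{\em Step 2: we have $b=3$, and every longest run occupies group~$1$.}
Let a longest run~$Z$ occupy group~$r$. Put $a=rb$, and let~$s$ be the gain in the standard frame of this group. Suppose that $r\le b-3$, so that this frame has two blocks covering $W[a+b-1,a+3b-1]$.

Exchanging the first of them for $W[a,a+b]$ gives a frame, so $W[a,a+b]$ has gain~$s$. Exchanging it for $W[a,a+b+s]$ also gives a frame, so $u_a=u_{a+b+s}$ by~\eqref{eq:closed}. Exchanging the two blocks for $W[a,a+b]$ and $W[a+b,a+2b+s]$ shows in the same way that $u_{a+b}=u_{a+2b+s}$. We may therefore swap the subwalks $W[a,a+b]$ and $W[a+b+s,a+2b+s]$. In the resulting extremal walk, $Z$ starts at $a+b+s$, contrary to Step~1.

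Hence $r\ge b-2$, and $r\le1$ by symmetry. This forces $b=3$ and $r=1$.

\medskip
{\em Step 3: the case $b=3$.}
Now $L=8$ and $Z=W[3,5]=(k_0,k_1,k_2)$. The standard frame consists of $W[0,3]$ and $W[5,8]$, and $s\in\{1,2\}$. By~\eqref{eq:closed}, every subwalk of length $3+s$ of $W[3,8]$ or of $W[0,5]$ is closed. Therefore
\[ W=U\,X\,Z\,X'\,U', \]
where $X$ and~$X'$ lead from $k_2$ to~$k_0$ in $s+1$ steps, and $U$ and~$U'$ are runs of length $2-s$. Replacing the lighter of $X$ and~$X'$ by the other keeps the walk extremal. It also keeps one block of the standard frame, and hence the value of~$s$. So we may assume that $X=X'$.

The blocks $W[3,6]$ and $W[2,5]$ have gain~$s$, since they form frames with $W[0,3]$ and $W[5,8]$, respectively. The former is~$Z$ followed by the first edge of~$X$, and the latter is the last edge of~$X$ followed by~$Z$. Let~$e_0$ be the edge $(k_2,k_0)$ of~$C$, and consider the walk
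\[ U\,e_0\,Z\,X\,Z\,e_0\,U'. \]
It has length $11-s$ and weight $w(UXU')\ge w(W)$, and it contains disjoint copies of the two blocks. Straightening both gives an admissible walk of length $11-3s$. If $s=2$, this is less than~$L$. If $s=1$, the walk is extremal and the run $Ue_0$ occupies group~$0$, contrary to Step~2.
\end{proof}

\section{Repetitive and Explorative Bounds}\label{sec:bounds}

We now pump the reduced walks by the two methods of~\cite{CBFN11}. Define
\[ \Br=\Big(\frac gc+1\Big)(D+1)-2g,\qquad
\Be=\max_H\Big\{\Big(\frac{c(H)}{c}+1\Big)(D+1)-2+\EP(H)\Big\}, \]
where~$H$ ranges over the critical components. Note that $\Br\le D+1+g(D-1)$, with equality for $c=1$.

\begin{thm}\label{thm:main}
Every irreducible matrix satisfies $T_1(A)\le\min\{\Br,\Be\}$. If $D\ge2$, then also $T_1(A)\le D^2+D-1$, and hence $T_1(A)\le\Phi(D,g)$.
\end{thm}
\begin{proof}
Let~$W_0$ be a walk with $\ell(W_0)\equiv n\pmod p$ that contains a node~$k$ of a critical component~$H$. We need a walk of length exactly~$n$ with the same end nodes and with weight at least $w(W_0)$.

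Let $n\ge\Be$. Lemma~\ref{lem:first} with $t=c(H)$ gives a walk through~$k$ of length~$L$ such that $n-L$ is a multiple of $c(H)$ and at least $\EP(H)$. Insert a closed walk of~$H$ of length $n-L$ at~$k$.

For the other two bounds, let~$C$ be a shortest cycle of~$H$. Its length~$t$ satisfies $t\le g\le b=D+1$ by Lemma~\ref{lem:girth}. After inserting at~$k$ the $t$-th power of a closed walk of~$H$ that meets~$C$, we may assume that~$W_0$ contains a node of~$C$. The weight is unchanged, and the length is still congruent to~$n$ modulo~$t$. Take an extremal walk as in Section~\ref{sec:second}. Its length~$L$ is congruent to~$n$ modulo~$t$. So if $n\ge L-t+1$, then $n\ge L$, and inserting $(n-L)/t$ copies of~$C$ gives the required walk. It remains to bound $L-t+1$.

By Lemma~\ref{lem:second},
\[ L-t+1\le b+t\,(b/c-2)\le b+g\,(b/c-2)=\Br. \]
For the second inequality, note that $t$ and~$g$ are multiples of~$c$, so $t<g$ implies $b\ge g\ge2c$. Finally, let $D\ge2$. If $t\le D$, then $L-t+1\le b+D(b-2)=D^2+1\le D^2+D-1$. If $t=b$, then Lemma~\ref{lem:third} gives $L-t+1\le b^2-b-1=D^2+D-1$.
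\end{proof}

Theorems~\ref{thm:critical} and~\ref{thm:main} yield our transience bound, which contains~\eqref{eq:new}.

\begin{cor}\label{cor:main}
For every irreducible~$A$ and every $v\in\IR^N$, we have $n_{A,v}\le\max\{\Bc,\min\{\Br,\Be\}\}$. If $D\ge2$, then $n_{A,v}\le\max\{\Bc,\Phi(D,g)\}$.
\end{cor}

\section{Tightness}\label{sec:tight}

In all the examples of this section, the edge weights are nonpositive and $\varrho=0$.

\subsection{The combinatorial term}

\begin{lem}\label{lem:lower}
Let~$W$ be a walk of length $L\ge g$ from $i$ to~$j$ that meets a critical cycle of length~$g$. If $A^{\otimes(L-g)}_{i,j}<w(W)$, then $T_1(A)\ge L-g+1$, and $n_{A,v}\ge L-g+1$ for some $v\in\IR^N$.
\end{lem}
\begin{proof}
Inserting copies of the cycle gives a walk of length $L-g+p$ and weight $w(W)$. So $Y(L-g)_{i,j}\ge w(W)$. If $v_j=0$ and the other entries of~$v$ are sufficiently negative, then $x_i(L-g)<w(W)\le x_i(L-g+p)$.
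\end{proof}

\begin{thm}\label{thm:tight}
Let $D\ge2$ and $1\le g\le D+1$. The maximum of $T_1(A)$ over the irreducible matrices with hop diameter~$D$ and largest critical girth~$g$ equals $\Phi(D,g)$. If $g\le D$, then there are such a matrix and a vector $v\in\IR^N$ with $n_{A,v}=\Phi(D,g)>\Bc$.
\end{thm}
\begin{proof}
The upper bounds are Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. In each of three cases we apply Lemma~\ref{lem:lower} with $L-g+1=\Phi(D,g)$.

\medskip
{\em Case $g=D$.}
Take Wielandt's graph, with nodes $0,\dots,D$ and edges $(x,x+1)$, $(D,0)$, and $(D,1)$, all of weight~$0$. Its hop diameter and its girth are~$D$, and $\Bc=0$. The nonempty closed walks at~$0$ have the lengths $\alpha(D+1)+\beta D$ with $\alpha\ge1$ and $\beta\ge0$. These include $L=D(D+1)$ but not $L-g=D^2$.

\medskip
{\em Case $g<D$.}
Put $L=(g+1)D$ and $a=D-g+1$. Start with the path $(0,1,\dots,L)$, called the spine, and give node~$x$ the {\em height}~$x$. Add the edge $(D,a)$, which creates a cycle~$C$ of length~$g$. For each~$x$ with $a\le x\le L-D-1$, add a {\em bypass\/}: a path from $x$ to $x+D+1$ through $D-g+1$ new nodes of heights $x+g,\dots,x+D$. (There are no bypasses if $g=1$.) Call this graph~$F_0$. A node is {\em low\/} if its height is less than~$a$, and {\em high\/} if its height exceeds~$D$. All new nodes are high. Let~$F$ arise from~$F_0$ by adding an edge $(y,y')$ whenever
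\begin{enumerate}
\item[(i)] $y$ is not low, and $F_0$ has a walk from $y$ to~$y'$ that contains a new node and has length congruent to~$1$ modulo~$g$; or
\item[(ii)] $y$ is low, and $y'$ has height at least $y+D+1$.
\end{enumerate}
The added edges end in high nodes and do not change reachability. Every edge that starts outside~$C$ increases the height, and~$C$ is the only cycle of~$F$.

We claim that all finite distances in~$F$ are at most~$D$. Let $y'\ne y$ be reachable from~$y$. If~$y$ is low, then either (ii) applies or there is a height-increasing path of length at most~$D$. Let~$y$ not be low. If some path of~$F_0$ from $y$ to~$y'$ contains a new node, then an edge of type~(i) replaces all but at most $g-1$ of its edges, so the distance is at most~$g$. Otherwise $y$ and~$y'$ lie on the spine, and either both are on~$C$ or $0<y'-y\le D$. This proves the claim. The distance from $0$ to~$D$ is exactly~$D$.

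A walk of~$F$ that avoids~$C$ has only low nodes, has only high nodes, or uses an edge of type~(ii). In each case, the heights show that its length is at most $L-D$.

Suppose that~$F$ has a walk of length $L-g$ from $0$ to~$L$. Since $L-g>L-D$, it meets~$C$, and so it has no edge of type~(ii). Expanding its edges of type~(i) gives a walk of~$F_0$ whose length is congruent to~$L$ modulo~$g$. Let this walk use~$\beta$ bypasses. Each of them climbs by $D+1$, and $L-a=g(D+1)-1$, so $\beta\le g-1$. Each saves $g-1$ edges, so the length is congruent to $L+\beta$ modulo~$g$. Thus $\beta=0$. Then the original walk uses only the spine and the edge $(D,a)$, and has length at least~$L$, a contradiction.

Give all edges of~$F$ weight~$0$. Add one more node with a loop of weight~$0$, and join it to and from all other nodes by edges of weight~$-1$. The resulting matrix is irreducible, and its critical components are~$C$ and the loop. A geodesic either is a shortest path of~$F$ or has at most two edges, so the hop diameter is~$D$. Lemma~\ref{lem:lower} applies to the spine. Finally, $\varrho_\nc=-\infty$ and $\Bc\le L-D+1<L-g+1$.

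\medskip
{\em Case $g=D+1$.}
Take the nodes $0,\dots,3g-2$ and the following edges $(x,y)$:
\begin{itemize}
\item of weight~$0$, the edge $(g-1,0)$ and all pairs whose {\em step\/} $y-x$ is $1$, $g$, $2g-1$, or~$2g$;
\item of weight~$-1$, all pairs with $x>y\ge g$ whose {\em step\/} $y-x+2g-1$ is $1$ or~$g$;
\item of weight~$-g$, all pairs with $x\ge g>y$.
\end{itemize}
Thus, on the $2g-1$ nodes $g,\dots,3g-2$, the steps $1$ and~$g$ can be taken cyclically, and wrapping around costs~$1$. The only critical cycle is $C=(0,\dots,g-1,0)$.

Every integer from $1$ to $3g-2$ is a sum of at most $g-1$ steps, and up to $2g-2$ the steps $1$ and~$g$ suffice. This gives $h(x,y)\le g-1$ for $x<y$, where the optimal weight is~$0$, and for $x>y\ge g$, where it is~$-1$. For the remaining pairs, an arc of~$C$ or a single edge is optimal. By Lemma~\ref{lem:girth}, the hop diameter is exactly $g-1=D$.

Let~$W$ start at~$0$ and take $L=g^2-2$ steps of size~$1$. It ends at a node $j\ge g$ with weight~$-r$, where $L=j+r(2g-1)$ and $r<g$. Consider any walk from $0$ to~$j$ of weight $-r'\ge-r$. It has no edge of weight~$-g$, so it consists of copies of~$C$ followed by a walk~$W'$ that avoids the edge $(g-1,0)$. The steps of~$W'$ sum to $L-(r-r')(2g-1)$. Let $n_1$, $n_2$, and~$n_3$ count its steps of size $g$, $2g-1$, and~$2g$. A step of size $2g-1$ leaves~$C$, so $n_2\le1$. With $J=(r-r')+n_1+2n_2+n_3$, we get $\ell(W')\equiv L+J\pmod g$ and
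\[ gJ\le(2g-1)(r-r')+gn_1+(2g-1)n_2+2gn_3+n_2\le L+1<g^2. \]
So $\ell(W')\equiv L\pmod g$ forces $J=0$, and then $\ell(W')=L$. Hence $A^{\otimes(L-g)}_{0,j}<-r$, and Lemma~\ref{lem:lower} applies with $L-g+1=D^2+D-1$.
\end{proof}

In the last case, we do not claim that~$\Bc$ is smaller than $\Phi(D,g)$. One might therefore still hope that Corollary~\ref{cor:main} holds with $D^2+1$ as its second term. The next theorem refutes this for every even $D\ge4$.

\begin{thm}\label{thm:counter}
For every even $D\ge2$ there is a system of size $2D+1$ with hop diameter~$D$, with $\Bc=D$, and with $n_{A,v}\ge D^2+D/2$.
\end{thm}
\begin{proof}
Put $g=D+1$ and $r=D/2$. On the nodes $0,\dots,2g-2$, take the edges from~$x$ to $x+1$ and to $x+g$, modulo $2g-1$. An edge $(x,y)$ has weight~$-1$ if $x\ge g>y$, and weight~$0$ otherwise. So the edges of weight~$-1$ are the descending edges other than $(g-1,0)$. The only critical cycle is $C=(0,\dots,g-1,0)$. The other nodes induce a path, whence $\Bc=D$. The hop diameter is $g-1$, as in the previous proof: at most $g-1$ steps lead from $x$ to~$y$, with weight~$0$ if $x<y$ or both nodes are on~$C$, and with the optimal weight~$-1$ otherwise.

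Give {\em charge}~$+1$ to the edges $(x,x+g)$ with $x\le g-2$, charge~$-1$ to the edge $(2g-2,0)$, and charge~$0$ to all others. Modulo~$g$, the length of a walk from $0$ to $g-1$ is $g-1$ plus its total charge. Let~$W$ start at~$0$ and take $L=r(2g-1)+g-1$ steps of size~$1$. It ends at $g-1$ and has weight and charge~$-r$.

A walk from $0$ to $g-1$ of weight at least~$-r$ leaves and reenters~$C$ at most~$r$ times. So it has at most~$r$ edges of each nonzero charge. Since $2r<g$, its length is congruent to~$L$ modulo~$g$ only if it has~$r$ edges of charge~$-1$ and none of charge~$+1$. All its ascending edges then ascend by~$1$, and its length is at least $r+r(2g-2)+g-1=L$. Lemma~\ref{lem:lower} gives $n_{A,v}\ge r(2g-1)=D^2+D/2$ for a suitable~$v$.
\end{proof}

\subsection{The critical term}

\begin{thm}\label{thm:tightc}
Let $1\le d\le N-1$ be integers, and let $\eta,\varepsilon>0$ and $\nu\ge0$ satisfy $\max\{\nu,(N-1)\varepsilon\}\le d\eta$. There is a system with parameters $N,d,\eta,\varepsilon$, with $\lVert v\rVert=\nu$, $D=d$, and $g=1$, such that
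\[ n_{A,v}\ge\Bc=N-1-d+\left\lceil\frac{\nu+d\eta}{\varepsilon}\right\rceil. \]
Equality holds whenever $\Bc\ge2d$.
\end{thm}
\begin{proof}
Put $r=N-1-d$. Let $V_0=\{y_0,\dots,y_r,k\}$, and let $V_1,\dots,V_{d-1}$ be singletons. Join every node of~$V_l$ to every node of $V_{(l+1)\bmod d}$ by an edge of weight~$-\eta$. Add edges $(y_\alpha,y_\beta)$ of weight~$0$ for $\alpha<\beta$, a loop of weight~$-\varepsilon$ at~$y_r$, and a loop of weight~$0$ at~$k$. For $d=1$, these override the earlier weights. The diameter and the hop diameter are both~$d$.

Every cycle other than the two added loops has at least~$d$ edges of weight~$-\eta$. If it avoids~$k$, its mean weight is at most $-d\eta/(N-1)\le-\varepsilon$. So~$k$ is the only critical node, $\varrho_\nc=-\varepsilon$, and $\delta=-\eta$. Since $\CD_\nc\ge r$, the value of~$\Bc$ is as stated.

Let~$v$ be $0$ at~$y_r$ and $-\nu$ elsewhere. A walk from~$y_0$ through~$k$ has weight at most $-d\eta$, and at most $-2d\eta$ if it ends at~$y_r$. The weights of non-critical walks tend to $-\infty$ with their length. Hence $x_{y_0}(n)\le-d\eta-\nu$ for all large~$n$. For $n=\Bc-1$, the path $(y_0,\dots,y_r)$ followed by the loop gives $x_{y_0}(n)\ge-\varepsilon(n-r)>-d\eta-\nu$. So $n_{A,v}\ge\Bc$. The last claim follows from Corollary~\ref{cor:main}, as $\Br=2d$.
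\end{proof}

\section{Matrix Transients}\label{sec:matrix}

Theorem~\ref{thm:main} does not refer to an initial vector, so only the critical term has to be adapted to matrices. Let~$\sigma$ be the smallest cyclicity of a critical component, and put $R=(\sigma/c+1)(d+1)-2$. Define $\Bm=\CD_\nc+\lceil R\eta/\varepsilon\rceil$ if~$\varrho_\nc$ is finite, and $\Bm=\CD_\nc+1$ otherwise.

\begin{thm}\label{thm:matrix}
Every irreducible matrix satisfies $D-g+1\le n_A\le\max\{\Bm,T_1(A)\}$.
\end{thm}
\begin{proof}
Let~$W$ be a non-critical walk from $i$ to~$j$ of length $n\ge\Bm$; then~$\varrho_\nc$ is finite. Deleting cycles leaves a path~$P$ with $w(P)\ge w(W)+\varepsilon(n-\CD_\nc)\ge w(W)+R\eta$. Let~$k$ be a node of a critical component~$H$ of cyclicity~$\sigma$. Since~$c$ divides $n-\ell(P)$, some closed walk~$Q$ at~$j$ contains~$k$ and has length congruent to $n-\ell(P)$ modulo~$\sigma$. Apply Lemma~\ref{lem:first} to the graph~$G$ with all weights set to~$0$, whose hop diameter is~$d$. It shows that we may take $\ell(Q)\le R$, so that $w(PQ)\ge w(W)$. Inserting a closed walk of~$H$ at~$k$ makes the length congruent to~$n$ modulo~$p$. Thus $w(W)\le Y(n)_{i,j}$. As in Lemma~\ref{lem:split}, we get $A^{\otimes n}=Y(n)$ for $n\ge\max\{\Bm,T_1(A)\}$, which proves the upper bound.

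By periodicity, $A^{\otimes n}=Y(n)$ for all $n\ge n_A$. Suppose that $n_A\le D-g$, and choose $i,j$ with $h(i,j)=D$. For large $n\equiv D\pmod p$, the finite value $A^{\otimes n}_{i,j}=A^{\otimes D}_{i,j}$ is attained by a walk through a critical component~$H$, of girth $t\le g$ say. Inserting a closed walk of~$H$ of length congruent to~$-t$ modulo~$p$ gives $A^{\otimes(D-t)}_{i,j}=Y(D-t)_{i,j}\ge A^{\otimes D}_{i,j}$. This contradicts $h(i,j)=D$.
\end{proof}

The lower bound gives $\Br\le(g+1)(n_A+g-1)$. For bounded~$g$, the combinatorial term is therefore $O(n_A+1)$ for each individual matrix.

\section{Discussion}\label{sec:discussion}

\subsection{Relation to previous work}

\subsubsection{Charron-Bost, F\"ugger, and Nowak}

Let $\CD$ and~$\CF$ be the maximum lengths of a path and of a cycle in~$G$. The repetitive term of~\cite{CBFN11} is $(t-1)\CF+(t+1)\CD$, where~$t$ is the length of a longest critical cycle. Since $D\le\CD$ and $g\le t$, our $\Br\le(g+1)D-(g-1)$ is no larger, and it is strictly smaller for $t\ge2$. Likewise, $\Be$ is at most the explorative term of~\cite{CBFN11}.

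For finite~$\varrho_\nc$, the inequality $\varepsilon\le\eta$ gives
\[ \Bc\le\left\lceil\frac{\lVert v\rVert+(N-1)(\varrho-\delta)}{\varrho-\varrho_\nc}\right\rceil, \]
which is at most the first term of~\eqref{eq:old}.\footnote{We quote that term in the form given in the survey~\cite{NCB}. In~\cite{CBFN11}, $\Delta$ is replaced by the largest weight $\Delta_\nc$ of an edge between non-critical nodes. That form needs $\Delta_\nc\ge\varrho$: for $A=\left(\begin{smallmatrix}-1&-10\\-10&0\end{smallmatrix}\right)$ and $v=0$ it evaluates to~$9$, while the transient is~$10$.} In particular, the largest edge weight plays no role. For $\varrho_\nc=-\infty$ we have $\Bc\le N-1$. A bound without the factor~$N$ in the numerator was obtained for complete graphs by Soto y Koelemeijer~\cite{SyK}; see also~\cite{NCB}.

\subsubsection{Merlet, Nowak, and Sergeev}

The bound $N+g(N-2)$ of~\cite{MNS14} is the value of $D+1+g(D-1)$ at $D=N-1$. Theorem~\ref{thm:main} thus improves it by at least $(g+1)(N-1-D)$. It also implies the bound $(N-1)^2+1$ of~\cite{MNS14}, except when $g=N$; for $g=N\ge4$, that bound can be the better one. Our~$\Br$ is at most the bound $N+g(\lfloor N/c\rfloor-2)$ of~\cite{KMNS} whenever $D+1\le c\lfloor N/c\rfloor$. The factor rank bounds of~\cite{KMNS} do not imply ours, since the matrix with zero diagonal and all other entries~$-1$ has factor rank~$N$ and $D=1$.

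The hop diameter depends on the weights, and not only on~$G$ and its critical subgraph. To get a bound that does not, one may replace~$D$ by~$\CD$.

Hartmann and Arguelles~\cite{HA}, and two of the three schemes in~\cite{MNS14}, use gaps that can be larger than $\varrho-\varrho_\nc$. The transience bounds obtained in that way remain incomparable with Corollary~\ref{cor:main}.

\subsubsection{Neufeld and Shen}

For a primitive Boolean matrix, $D$ is the diameter and $T_1(A)$ is the exponent. Lemma~\ref{lem:second} then reproves Shen's bound $D+1+g(D-1)$~\cite{ShenDM}. The Boolean bound $D^2+1$ of~\cite{Neufeld,ShenD} carries over to max-plus matrices with $g\le D$, and Theorems~\ref{thm:tight} and~\ref{thm:counter} show that it fails for $g=D+1$.

Two finer questions are left open. We have not determined the maximum of~$T_1$ when a cyclicity $c>1$ is prescribed in addition to $D$ and~$g$. Also, for $g=D+1$, the exact value of~$T_1$ need not be the best second term next to our particular~$\Bc$. For even~$D$, we know only that this term lies between $D^2+D/2$ and $D^2+D-1$.

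\subsection{Full Reversal scheduling}

In~\cite[Section~8]{CBFN11}, Full Reversal scheduling is described by a max-plus system with $v=0$, $\eta\le1$, and $1/\varepsilon\le N^2/4$, whose graph is the network with all links taken in both directions. Corollary~\ref{cor:main} turns the bound $O(N^3)$ obtained there into $O(dN^2)$, where~$d$ is the diameter of the network. On a tree, all nodes are critical, $c=g=2$, and $D=d$. The transient is then at most $2d-2$, whatever the number of processes.

\end{document}
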